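\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[subsection]{Example}
\newtheorem{para}[subsection]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{SL(2)-orbit theorems without admissibility\\ and without polarization}
\author{Claude}
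\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kato, Nakayama and Usui proved that the invariants $\spl_W$ and $\delta_W$ of a monodromy system have convergent expansions at the boundary of the monodromy cone. We extend their theorem to commuting operators which need not form an admissible cone, with an explicit denominator and optimal bounds for the poles, and we obtain a necessary and sufficient form of it. The same proof removes the polarizations from the corresponding theorem on mixed Hodge structures.
\end{abstract}

\section*{Contents}

\noindent Introduction

\noindent \S\ref{s:ad}. Adapted splittings

\noindent \S\ref{s:bi}. Birkhoff factorizations

\noindent \S\ref{s:one}. SL(2)-orbit theorems in one variable

\noindent \S\ref{s:sev}. SL(2)-orbit theorems on $\spl_W$ and $\delta_W$

\noindent \S\ref{s:ho}. SL(2)-orbit theorems in Hodge theory

\noindent \S\ref{s:ex}. Examples

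\noindent References

\section*{Introduction}

\begin{para}
Let $V$ be a finite dimensional $\C$-vector space with a finite increasing filtration $W$ and a grading $Y$ compatible with $W$. Let $N$ be an operator of $Y$-weight $-2$ preserving $W$. If $Y$ splits the relative monodromy filtration of $N$, a construction of Deligne gives a canonical splitting $\spl_W(N)$ of $W$. The failure of $N$ to respect this splitting is an invariant $\delta_W(N)$, whose values include non-archimedean regulators and local heights.

A monodromy system is an admissible cone of such operators. The main result of Kato, Nakayama and Usui \cite{II} is the following analogue of their $\SL(2)$-orbit theorem in Hodge theory \cite{KNU08}. In this Introduction we state simplified versions, and we put
$$N(y)=\sum_{j=1}^n y_jN_j,\qquad \ep_j=y_{j+1}/y_j\quad (y_{n+1}=1).$$
\end{para}

\begin{thm}[\cite{II} Theorems 6.2 and 7.2]\label{old}
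If $(N_1,\dots,N_n)$ is a monodromy system, then $\spl_W(N(y))$ and $y_1^{-1}\delta_W(N(y))$ are convergent Taylor series in $\ep_1,\dots,\ep_{n-1}$.
\end{thm}

\begin{para}
Admissibility requires a single filtration for each face of the cone, and Lefschetz isomorphisms for each pair of nested faces. We replace it by the non-vanishing of one number, and we also describe what happens when this number vanishes.

Let $U_{w,h}$ be the part of $\gr^W_w$ of $Y$-weight $w+h$. Assume $\dim U_{w,h}=\dim U_{w,-h}$, and put
$$\Delta(N)=\prod_w\prod_{h>0}\det(N^h:U_{w,h}\to U_{w,-h})^h .$$
The invariants $\spl_W(N)$ and $\delta_W(N)$ are defined when $\Delta(N)\ne0$. So is the dual Lefschetz operator $\Lambda(N)$ on $\gr^W$.

Let $N_1,\dots,N_n$ be any commuting operators of $Y$-weight $-2$ preserving $W$, with $\Delta(N(y))$ not identically zero. Put $d_j=\sum(\lambda^3-\lambda)/6$, where $\lambda$ runs over the sizes of the Jordan blocks on $\gr^W$ of a general linear combination of $N_1,\dots,N_j$. Put $\Delta^\sharp=\ep_1^{d_1}\cdots\ep_n^{d_n}\Delta(N(y))$. This turns out to be a polynomial in $\ep_1,\dots,\ep_{n-1}$. Consider the condition

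\medskip
(R) For each $j$, the linear combinations of $N_1,\dots,N_j$ which have a relative monodromy filtration are Zariski dense in their span.
\end{para}

\begin{thm}[Cf.\ Theorems \ref{poly} and \ref{crit}]\label{new}
$(1)$ Under {\rm (R)}, the products of $\Delta^\sharp$ with $\spl_W(N(y))$ and with $y_1^{-1}\delta_W(N(y))$ are polynomials in $\ep_1,\dots,\ep_{n-1}$.

$(2)$ The functions $\spl_W(N(y))$ and $y_n\Lambda(N(y))$ are both convergent Taylor series in $\ep_1,\dots,\ep_{n-1}$ if and only if {\rm (R)} holds and $\Delta^\sharp(0)\neq0$.
\end{thm}

The bounds of \cite{II} for the weights of the coefficients also extend. Monodromy systems satisfy the condition in (2), so Theorem \ref{old} follows. So do some non-admissible cones, whose relative monodromy filtration moves along a face (Example \ref{ex1}). When $\Delta^\sharp(0)=0$, poles can occur, and (1) bounds their orders optimally (Example \ref{ex2}). The operator $\Lambda$ has to appear in (2): for $\spl_W$ alone no condition on $\gr^W$ can be necessary, because $\spl_W$ is constant when $V$ is a direct sum of pure systems.

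In Hodge theory we obtain the following. Here $\eta$ is the operator which Cattani, Kaplan and Schmid use to define the canonical splitting (\ref{cks}).

\begin{thm}[Cf.\ Theorem \ref{hodge}]\label{newH}
Let $(W',F)$ be a real mixed Hodge structure, let $W$ be a filtration by mixed Hodge substructures, and let $N_1,\dots,N_n$ be commuting real morphisms of type $(-1,-1)$ preserving $W$. Take $Y=\spl_{W'}(F)$, and assume {\rm (R)} and $\Delta^\sharp(0)\ne0$. Then for small $\ep_j>0$, $(W,e^{iN(y)}F)$ is a mixed Hodge structure, and $\spl_W(e^{iN(y)}F)$ and $y_1^{-1}\eta(e^{iN(y)}F)$ are convergent Taylor series in $\ep_1,\dots,\ep_n$.
\end{thm}

\begin{para}
For nilpotent orbits with polarizable $\gr^W$, the assertion on $\spl_W$ is part of \cite{KNU08} Theorem 0.5. Convergence without polarizations was announced in \cite{Ka} Theorem 1.7 (1), but it was deduced from a statement disproved in \cite{BPR} Section 6. Theorem \ref{newH} proves it, with no use of \cite{Ka}. It is noted in \cite{II} 7.6 that the Hodge theoretic $\delta_W$ can grow faster than linearly. Theorem \ref{hodge} shows that $-\eta$ is the invariant for which the analogy with monodromy systems is exact.

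Our method is to read $\spl_W$ and $\delta_W$ from a Birkhoff factorization of $z^{-Y}e^{N/z}$. The two ways of writing $e^{(yN_1+N_2)/z}$ as a product then give the bounds for the poles and for the weights, respectively. The determinant is a tau function in the sense of Sato and of Segal and Wilson \cite{SW}. The description of Hodge structures by Rees bundles is due to Simpson \cite{Si}, Penacchio \cite{Pe} and Kapranov \cite{Kap}; see \cite{HS} for nilpotent orbits in this language. Deligne's comparison of his splitting with the Hodge theoretic one is in \cite{BP}. For height pairings of polarized variations, rational functions on the monodromy cone were studied in \cite{BHJ} and \cite{BP2}. The reduction to one variable follows \cite{II} 6.4.

Sections \ref{s:ad} and \ref{s:bi} are preparations. Section \ref{s:one} contains the main estimate, from which Theorems \ref{new} and \ref{newH} are deduced in Sections \ref{s:sev} and \ref{s:ho}. Section \ref{s:ex} shows that the estimate is sharp.
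\end{para}

\section{Adapted splittings}\label{s:ad}

\begin{para}
A splitting of $W$ is regarded either as a grading $Y^0$ or as an isomorphism $s_0:\gr^W\to V$. We write $X^{[-r]}$ for the component of $X\in\End(V)$ of $Y^0$-weight $-r$. An $\mathfrak{sl}(2)$-triple $(N,H,N^+)$ satisfies $[H,N]=-2N$, $[H,N^+]=2N^+$, $[N^+,N]=H$.

Let $N$ be a nilpotent operator preserving $W$. Its relative monodromy filtration, when it exists, is denoted by $M(N,W)$. Put $d(N)=\sum(\lambda^3-\lambda)/6$, the sum being over the sizes of the Jordan blocks of $\gr^W(N)$. This is the Dynkin index $\frac12\tr(H^2)$ of a triple containing $\gr^W(N)$. If $M=M(N,W)$ exists, then $d(N)=\frac12\sum_{w,h}h^2\dim\gr^M_{w+h}\gr^W_w$.

We call $Y^0$ {\it adapted to $N$} if
$$\ad(N^{[0]})^{r-1}N^{[-r]}=0\quad\text{for all } r\geq1 .$$
\end{para}

The next lemma is a variant of Deligne's construction (\cite{Sc} Theorem 1).

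\begin{lem}\label{adapt}
$M(N,W)$ exists if and only if $N$ has an adapted splitting. If $Y^0$ is adapted and $(N^{[0]},H,N^+)$ is a triple commuting with $Y^0$, then $Y^1=Y^0+H$ splits $M(N,W)$.
\end{lem}

\begin{proof}
Put $\nu=\ad(N^{[0]})$. An element killed by $\nu^{r-1}$ has $H$-weights $\le r-2$. So if $Y^0$ is adapted, $N$ has $Y^1$-weights $\le-2$, and the filtration split by $Y^1$ is $M(N,W)$.

Conversely, assume that $M=M(N,W)$ exists, and choose commuting splittings of $W$ and $M$. On $\End(V)^{[-r]}$, $M$ is the monodromy filtration of $\nu$ centered at $-r$. Hence $\nu^{r-1}M_{-2}\subset M_{-2r}=\nu^rM_0$ there. Choose $b\in M_0\End(V)^{[-r]}$ with $\nu^{r-1}(N^{[-r]}+\nu b)=0$. Conjugating both splittings by $1+b$ adds $\nu b$ to $N^{[-r]}$ and does not change $N^{[-r']}$ for $r'<r$. We do this for $r=1,2,\dots$ in turn.
\end{proof}

\begin{para}\label{D}
Fix a grading $Y$ compatible with $W$. Let $\overline\cD$ be the space of operators of $Y$-weight $-2$ preserving $W$. Let $\cD$ be the set of $N\in\overline\cD$ such that $Y$ splits $M(N,W)$, and assume $\cD\neq\emptyset$. Then $\Delta$ is a homogeneous polynomial on $\overline\cD$ whose non-vanishing locus is $\cD$, and $\deg\Delta=d(N)$ for $N\in\cD$. If $g$ preserves $W$ and commutes with $Y$, then
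\begin{equation}\label{char}
\Delta(gNg^{-1})=\prod_{w,h}\det(g\,|\,U_{w,h})^{-h}\cdot\Delta(N).
\end{equation}

For $N\in\cD$ there is a unique adapted splitting commuting with $Y$ (\cite{Sc} Theorem 1). This is $s=\spl_W(N)$, and $\delta_W(N)=s^{-1}Ns-\gr^W(N)$. The operator $\Lambda(N)$ is defined by requiring that $(N,Y-w,\Lambda(N))$ be a triple on each $\gr^W_w$.
\end{para}

\section{Birkhoff factorizations}\label{s:bi}

In this section, $A$ is a $\C$-algebra which is a unique factorization domain, and $K$ is its field of fractions. We write $V_A=A\otimes V$ and $t=z^{-1}$.

\begin{para}\label{tau}
Let $U$ be a vector space and let $C\in\GL(U_A((z)))$ with $\det C\in A[[z]]^\times$. Put
$$Q(C)=U_A((z))\big/\big(CU_A[[z]]+tU_A[t]\big).$$
Take $b$ such that $z^bC^{\pm1}$ have entries in $A[[z]]$. Then $Q(C)$ is the cokernel of
$$CU_A[[z]]/z^bU_A[[z]]\longrightarrow U_A((z))\big/\big(z^bU_A[[z]]+tU_A[t]\big).$$
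The target is free of rank $b\dim U$. The source is finitely generated. It is projective, being the kernel of the surjection of free modules $U_A((z))/z^bU_A[[z]]\to U_A((z))/CU_A[[z]]$. It has rank $b\dim U$ by the condition on $\det C$. So the $0$-th Fitting ideal of $Q(C)$ is principal. We denote a generator by $\tau(C)$. Equalities involving $\tau$ are understood up to units of $A$.

The element $\tau(C)$ kills $Q(C)$. It is compatible with change of $A$, because $Q(C)$ is presented by a finite matrix formed from the coefficients of $C$. It does not change if $C$ is multiplied by $\GL(U_A[t])$ on the left or by $\GL(U_A[[z]])$ on the right, or if $z$ is multiplied by a unit of $A$.

Let $\cG(A)$ be the group of $C\in\GL(V_A((z)))$ which preserve $W$ and satisfy $\det\gr^W_w(C)\in A[[z]]^\times$ for all $w$. Let $\cG^+(A)$ and $\cG^-(A)$ be its intersections with $\GL(V_A[[z]])$ and $\GL(V_A[t])$. For $C\in\cG(A)$ we put $\tau(C)=\prod_w\tau(\gr^W_w(C))$. Since $Q(C)$ is a successive extension of quotients of the $Q(\gr^W_w(C))$, it is killed by $\tau(C)$. The same holds on each $W_w/W_{w'}$.
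\end{para}

\begin{lem}\label{birk}
Let $C\in\cG(A)$. Then $\tau(C)$ is a unit if and only if $C=C_-C_+$ with $C_\pm\in\cG^\pm(A)$ and $C_-|_{t=0}=1$. This factorization is unique.
\end{lem}

\begin{proof}
The ``if'' part is clear, and the uniqueness follows from $A[t]\cap A[[z]]=A$. Let $\tau(C)$ be a unit, and take a base of $V$ compatible with $W$. For a base vector $v\in W_w$, choose $C_-v\in v+tW_{w,A}[t]$ lying in $CW_{w,A}[[z]]$. Then $C^{-1}C_-$ has entries in $A[[z]]$. Hence $\det C_-\in(1+tA[t])\cap A[[z]]=\{1\}$, and $C^{-1}C_-$ is invertible over $A[[z]]$.
\end{proof}

\begin{para}\label{rules}
Fix a splitting $Y^0$ of $W$, with isomorphism $s_0$. For $C\in\cG(A)$ with $\tau(C)\neq0$, factorize $C$ over $K$ and write
$$\tilde C:=C_+\cdot(C_+^{[0]})^{-1}=u\,(1+\kappa z+\cdots).$$
Here $u=u(C)\in1+W_{-1}\End(V_K)$ and $\kappa=\kappa(C)\in W_{-1}\End(V_K)$. Put
$$s(C)=us_0,\qquad\delta(C)=s_0^{-1}\Big(\sum_{r\ge2}(r-1)\kappa^{[-r]}\Big)s_0 .$$
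The following rules are immediate from the definition.

(a) $u$ and $\kappa$ do not change under $C\mapsto fCg$, where $f\in\cG^-(K)$ is $1$ at $t=0$ and $g\in\cG^+(K)$ commutes with $Y^0$ modulo $z^2$.

(b) If $g\in\GL(V_K)$ commutes with $Y^0$, then $C\mapsto gC$ conjugates $u$ and $\kappa$ by $g$.

(c) If $X\in W_{-1}\End(V_K)$, then $C\mapsto C(1+zX)$ does not change $u$, and adds $\Ad(C_+^{[0]}|_{z=0})X$ to $\kappa$.

We also have:

(d) For $C=Bz^{Y^0}$, the objects $\tau(C)$, $C_-$, $s(C)$, $\delta(C)$ depend only on $B$, and not on $Y^0$.

Indeed, replace $Y^0$ by $bY^0b^{-1}$ with $b\in1+W_{-1}\End(V)$. Then $C$ becomes $Cb_zb^{-1}$, where $b_z=z^{-Y^0}bz^{Y^0}\equiv1+zb^{[-1]}\bmod z^2$, and $\tilde C$ becomes $C_+b_z(C_+^{[0]})^{-1}b^{-1}$. So $u$ and $s_0$ become $ub^{-1}$ and $bs_0$, and $s_0^{-1}\kappa s_0$ changes only in weight $-1$.
\end{para}

\begin{prop}\label{denom}
Let $C\in\cG(A)$ with $a=\tau(C)\neq0$.

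$(1)$ The coefficients of $aC_-$, $au$ and $a\kappa$ have entries in $A$.

$(2)$ If $C$ commutes with $Y^0$ modulo a non-zero $\ep\in A$, then $a(u-1)$ and $a\kappa$ have entries in $\ep A$.
\end{prop}

\begin{proof}
For $v\in V$ there is $f\in tV_A[t]$ with $av+f\in CV_A[[z]]$. Then $C_-^{-1}(av+f)$ lies in $V_K[t]\cap V_K[[z]]$, so it equals $av$. Thus $aC_-v\in V_A[t]$.

Consider the components of $u$ and $\kappa$ which map weight $w$ to weight $w'<w$. Passing to $W_w/W_{w'-1}$, we may assume that $w$ and $w'$ are the highest and the lowest weights. Let $\Pi_1$ be the projection onto the sum of the weights $<w$, and let $\Pi'$ be the projection onto the weight $w'$. Let $\Pi$ be either $\Pi_1$ or $\Pi_1+\Pi'$.

The matrix $z^{-\Pi}Cz^\Pi$ has the same $\gr^W$ as $C$, so its $Q$ is killed by $a$. Hence for $v\in V$ of weight $w$ there is $f\in tV_A[t]$ such that $\gamma=z^\Pi(av+f)$ lies in $Cz^\Pi V_A[[z]]$. As $C_+^{[0]}$ commutes with $\Pi$, we get
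\begin{equation}\label{lat}
C_-^{-1}\gamma\in\tilde Cz^\Pi V_K[[z]]\subset V_K[[z]].
\end{equation}

Take $\Pi=\Pi_1$. Then $\gamma\in V_A[t]$, so $C_-^{-1}\gamma$ is the constant $c=\gamma|_{t=0}\in V_A$, whose component of weight $w$ is $av$. By (\ref{lat}), $u^{-1}c$ is of weight $w$. So $u^{-1}c=av$, and $auv=c\in V_A$.

Take $\Pi=\Pi_1+\Pi'$. Then $\gamma\in zx+V_A[t]$ with $x\in V_A$ of weight $w'$. So $C_-^{-1}\gamma=c+zx$, where $c\in V_K$ again has component $av$ in weight $w$. By (\ref{lat}),
$$u^{-1}c+z(x-\kappa u^{-1}c)+\cdots\ \in\ z^\Pi V_K[[z]].$$
The constant term gives $u^{-1}c=av$. The next term gives $a\Pi'\kappa v=x\in V_A$. This proves (1).

For (2), apply (1) to $\ep^{-\Pi_1}C\ep^{\Pi_1}\in\cG(A)$. By (a) and (b), this conjugation divides the components in question by $\ep$.
\end{proof}

\begin{para}
From now on $\ep=y^{-1}$. For a triple $(N,H,N^+)$, let $\rho(z)$ be the action of $\left(\begin{smallmatrix}0&-1\\1&z\end{smallmatrix}\right)\in\SL(2,\C[z])$, with $N$ corresponding to $\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Multiplication of $2\times2$ matrices gives
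\begin{align}
e^{ytN}&=z^H\,e^{\ep tN^+}\rho(yz)\,y^H,\label{A}\\
e^{yzN}&=\ep^H\,e^{ytN^+}\rho(\ep z)\,z^H.\label{B}
\end{align}
\end{para}

\begin{lem}\label{flow}
Let $Y^0$ be adapted to $N$, and let $H$, $N^+$, $Y^1$ be as in Lemma $\ref{adapt}$. Then
$$e^{ytN}z^{Y^0}=z^{Y^1}e^{\ep tN^+}(1+yzX)\,g,$$
where $X\in\C[\ep]\otimes W_{-2}\End(V)$, and $g\in\cG^+(\C[y^{\pm1}])$ commutes with $Y^0$ modulo $z^2$. If $N$ is of $Y^1$-weight $-2$, then $X=\sum_{r\ge2}N^{[-r]}/(r-1)$.
\end{lem}

\begin{proof}
Put $\nu=\ad(N^{[0]})$ and $f(\xi)=e^{-\xi N^{[0]}}e^{\xi N}$. Then $f(0)=1$ and $f'=\big(e^{-\xi\nu}(N-N^{[0]})\big)f$. In weight $-r$, the factor in parentheses has degree $\le r-2$ in $\xi$. By iterated integration, $f^{[-1]}=0$, and for $r\ge2$ the polynomial $f^{[-r]}$ has degree $\le r-1$, the coefficient of $\xi^{r-1}$ being
$$c_r=\frac{(-1)^r}{(r-1)!}\,\nu^{r-2}N^{[-r]}.$$
Hence $R=z^{-Y^0}f(yt)z^{Y^0}$ is a polynomial in $y$ and $z$, congruent to $1+z\sum y^{r-1}c_r$ modulo $z^2$. By (\ref{A}) for $N^{[0]}$,
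$$e^{ytN}z^{Y^0}=z^{Y^1}e^{\ep tN^+}\rho(yz)y^HR .$$
So we can take $X=\sum y^{r-2}\Ad(\rho(0)y^H)c_r$. This is a polynomial in $\ep$, since $c_r$ has $H$-weights $\le2-r$.

If $N$ is of $Y^1$-weight $-2$, then $N^{[-r]}$ has $H$-weight $r-2$ and is killed by $\nu^{r-1}$, so it is a highest weight vector. Hence $\Ad(\rho(0))\nu^{r-2}N^{[-r]}=(-1)^r(r-2)!\,N^{[-r]}$, which gives the last assertion.
\end{proof}

\begin{prop}\label{formula}
Let $C(N)=z^{-Y}e^{tN}z^{Y^0}$, where $Y^0$ is any splitting of $W$. Over the ring of polynomials on $\overline\cD$, we have $\tau(C(N))=\Delta(N)$. For $N\in\cD$,
$$s(C(N))=\spl_W(N),\quad\delta(C(N))=\delta_W(N),\quad\gr^W(C(N)_-)=e^{t\Lambda(N)} .$$
\end{prop}

\begin{proof}
Let $N\in\cD$. By (d) we may take $Y^0=\spl_W(N)$. Lemma \ref{flow} with $Y^1=Y$ and $y=1$ gives $C(N)=e^{tN^+}(1+zX)g$. The three formulas follow.

To compute $\tau$, work on $U=\gr^W_w=\bigoplus U_h$, where $U_h=U_{w,h}$, and put $H=Y-w$. The module $Q$ is isomorphic to $U_A((z))/(e^{tN}U_A[[z]]+z^HtU_A[t])$. Give $U_hz^k$ the degree $2k-h$, which is preserved by $tN$. In degree $c$ we obtain the cokernel of the square matrix
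$$\bigoplus_{h\ge-c}U_h\xrightarrow{\ e^N\ }\bigoplus_{h\le c}U_h\qquad(h\equiv c\bmod2).$$
Its determinant is constant for $|c|\gg0$, and $\tau$ is the product of these determinants. Conjugation of $N$ by $g\in\prod\GL(U_h)$ multiplies this product by $\prod\det(g|U_h)^{-h}$, as in (\ref{char}). The Lefschetz operators on $U$ form one dense orbit of this group, and neither $\tau$ nor $\Delta$ vanishes on it. Hence they are proportional.
\end{proof}

\begin{lem}\label{expo}
Let $(N,H,N^+)$ be a triple on $U$, let $d=\frac12\tr(H^2)$, and let $B\in\GL(U((z)))$ with $\det B\in\C[[z]]^\times$. Up to non-zero constants,
$$\tau(Bz^He^{\ep tN^+})=\ep^d\,\tau(Be^{ytN}),\qquad\tau(\rho(\ep z)z^HB)=\ep^d\,\tau(e^{yzN}B).$$
Here the left sides are computed over $\C[\ep]$ and the right sides over $\C[y]$.
\end{lem}

\begin{proof}
Write $B=c(z)z^{-H}B_1$ with a scalar $c(z)\in\C[[z]]^\times$ and $\det B_1=1$. Write $B_1$ as a product of elementary matrices over $\C((z))$, and multiply their off-diagonal entries by a new variable $\xi$. We get a family $B(\xi)$ over $\C[\xi]$ with $B(1)=B$ and $B(0)=c(z)z^{-H}$.

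By (\ref{A}) and (\ref{B}), the two values of $\tau$ in each formula, formed for $B(\xi)$, differ by a unit of $\C[\xi,y^{\pm1}]$. Such a unit is a constant times a power of $\ep$, and we can find the exponent at $\xi=0$. There the left sides are $1$. On the right we have $z^{-H}e^{ytN}=e^{yzN}z^{-H}$, whose $\tau$ is $y^d$ by Proposition \ref{formula}.
\end{proof}

\section{SL(2)-orbit theorems in one variable}\label{s:one}

A filtration on $V$ induces filtrations on $\gr^W$, $\Hom(\gr^W,V)$ and $\End(\gr^W)$, which we denote by the same letter.

\begin{thm}\label{one}
Let $N_1,N_2\in\overline\cD$ commute, and assume that $P(y)=\Delta(yN_1+N_2)$ is not identically zero. Assume that $M=M(N_1,W)$ exists. Let $s_0$ be adapted to $N_1$ and put $d=d(N_1)$. Let $s$, $\delta$, $\Lambda$ be the values of $\spl_W$, $\delta_W$, $\Lambda$ at $yN_1+N_2$.

$(1)$ $P$, $Ps$ and $P\delta$ are polynomials in $y$ of degrees at most $d$, $d$ and $d+1$, respectively.

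$(2)$ For every $m$, the coefficients of $y^{d-m}$ in $P\cdot(s-s_0)$ and in $P\delta$ belong to $M_{m-1}$.

$(3)$ $P\Lambda$ is a polynomial of degree at most $d$. The function $\Lambda$ is regular at $y=\infty$ if and only if $\deg P=d$.
\end{thm}

In terms of the {\it defect} $\mu=d-\deg P\geq0$, this says that for $|y|\gg0$,
\begin{equation}\label{laur}
s=s_0+\sum_{m\ge-\mu}a_my^{-m},\qquad\delta=\sum_{m\ge-\mu-1}b_my^{-m},\qquad a_m,b_m\in M_{m+\mu-1}.
\end{equation}
The expansions in \cite{II} Theorem 5.1 are the case $\mu=0$.

\begin{para}\label{G}
For use in Section \ref{s:ho}, we prove (1) and (2) in a wider setting. Let $\fa$ be a vector space of commuting nilpotent operators preserving $W$. Let $G\in\GL(V((z)))$ satisfy $G^{-1}z^{Y^0}\in\cG(\C)$ and, for some constant $c$,
$$GNG^{-1}=(t^2+c)N\quad\text{for all }N\in\fa .$$
Put $C_G(N)=G^{-1}e^{tN}z^{Y^0}$, and write $\tau_G(N)$, $s_G(N)$, $\delta_G(N)$ for its invariants. They do not depend on $Y^0$. By Proposition \ref{denom}, $\tau_G$, $\tau_Gs_G$ and $\tau_G\delta_G$ are polynomials on $\fa$ if $\tau_G\not\equiv0$.

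For $\fa\subset\overline\cD$ we can take $G=z^Y$ and $c=0$. The invariants are then $\Delta$, $\spl_W$, $\delta_W$, by Proposition \ref{formula}.
\end{para}

\begin{prop}\label{oneG}
Theorem $\ref{one}$ $(1)$ and $(2)$ hold for $N_1,N_2\in\fa$, with $\tau_G$, $s_G$, $\delta_G$ in place of $\Delta$, $\spl_W$, $\delta_W$.
\end{prop}

The proof occupies \ref{pf1} and \ref{pf2}. Let $Y^0$ be the grading given by $s_0$, and take $H$, $N^+$, $Y^1$ for $N_1$ as in Lemma \ref{adapt}. Put $C=C_G(yN_1+N_2)$, $B=C_G(N_2)$, $u=u(C)$ and $\kappa=\kappa(C)$.

\begin{para}\label{pf1}
{\it The degrees.} Since $N_1$ and $N_2$ commute, Lemma \ref{flow} gives
$$C=G^{-1}e^{tN_2}e^{ytN_1}z^{Y^0}=C'(1+yzX)g,\qquad C':=Bz^He^{\ep tN^+}\in\cG(\C[\ep]).$$
The first formula of Lemma \ref{expo}, applied to each $\gr^W_w$, shows that $\tau(C')=\ep^dP$. In particular $\deg P\le d$. By (a) and (c) of \ref{rules},
$$u=u(C'),\qquad\kappa=\kappa(C')+y\big(\kappa(C'(1+zX))-\kappa(C')\big).$$
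Both $C'$ and $C'(1+zX)$ lie in $\cG(\C[\ep])$ and have $\tau=\ep^dP$. By Proposition \ref{denom} (1), $\ep^dPu$ and $\ep^{d+1}P\kappa$ are polynomials in $\ep$. This proves (1).
\end{para}

\begin{para}\label{pf2}
{\it The weights.} We now move $N_1$ to the left. By the assumption on $G$,
$$e^{yzN_1}B=C\cdot z^{-Y^0}e^{cyzN_1}z^{Y^0}.$$
The last factor lies in $\cG^+(\C[y])$ and commutes with $Y^0$ modulo $z^2$. So $e^{yzN_1}B$ has the same $\tau$, $u$, $\kappa$ as $C$.

Put $N_\ep=\ep^{-2}\ep^{-Y^1}N_1\ep^{Y^1}$. It is a polynomial in $\ep$, because $N_1\in M_{-2}$, and $N_\ep^{[0]}=N_1^{[0]}$. Let $\zeta$ be another variable, playing the role of $z$. By (\ref{B}), the component of weight $0$ of $e^{\zeta N_\ep}\zeta^{-H}$ is $e^{N^+/\zeta}\rho(\zeta)$. So Lemma \ref{birk} gives a factorization over $\C[\ep]$
$$e^{\zeta N_\ep}\zeta^{-H}=f_-(\zeta^{-1})f_+(\zeta),\qquad f_+^{[0]}=\rho .$$

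The value $N'$ of $N_\ep$ at $\ep=0$ is the component of $N_1$ of $Y^1$-weight $-2$, and $Y^0$ is adapted to it. At $\ep=0$ the left side is $\zeta^{-Y^1}e^{N'/\zeta}\zeta^{Y^0}$. By Lemma \ref{flow} for $N'$, the value of $f_+$ at $\zeta=\ep=0$ commutes with $Y^0$.

Substitute $\zeta=\ep z$. Since $e^{yzN_1}=\ep^{Y^1}e^{\zeta N_\ep}\ep^{-Y^1}$ and $\ep^{-Y^1}=\zeta^{-H}z^H\ep^{-Y^0}$, we obtain
$$e^{yzN_1}B=\ep^{Y^1}f_-(yt)\,C''\,\ep^{-Y^0},\qquad C'':=f_+(\ep z)\,z^H\,(\ep^{-Y^0}B\ep^{Y^0}).$$
As $B$ preserves $W$, the matrix $C''$ lies in $\cG(\C[\ep])$ and commutes with $Y^0$ modulo $\ep$. The second formula of Lemma \ref{expo} gives $\tau(C'')=\ep^dP$. By (a), (b) of \ref{rules} and Proposition \ref{denom} (2),
$$\ep^dP\,\Ad(\ep^{-Y^1})(u-1)\quad\text{and}\quad\ep^dP\,\Ad(\ep^{-Y^1})\kappa$$
are polynomials in $\ep$ which vanish at $\ep=0$. A term $y^{d-m}Z$ of $P(u-1)$ or of $P\kappa$, with $Z$ of $Y^1$-weight $k$, contributes $\ep^{m-k}Z$. Hence $k\le m-1$ if $Z\neq0$. This proves (2), because $Y^0$ commutes with $Y^1$.
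\end{para}

\begin{para}
{\it Proof of Theorem $\ref{one}$ $(3)$.} We may replace $V$ by $\gr^W$. Take $G=z^Y$ in \ref{pf1}. Then $C'_-=C_-=e^{t\Lambda}$. Proposition \ref{denom} (1), applied to $C$ and to $C'$, shows that $P\Lambda$ is a polynomial of degree $\le d$. In particular $\Lambda$ is regular at $\infty$ if $\deg P=d$.

Conversely, assume that $\Lambda$ has entries in the local ring $\cO$ at $\ep=0$. Then $C'_+=e^{-t\Lambda}C'$ and its inverse have entries in $\cO((z))\cap\C(\ep)[[z]]=\cO[[z]]$. By Lemma \ref{birk}, $\tau(C')=\ep^dP$ is a unit of $\cO$. \qed
\end{para}

\section{SL(2)-orbit theorems on $\spl_W$ and $\delta_W$}\label{s:sev}

\begin{para}\label{set}
Let $\fa$ be a $\C$-vector space with a base $(N_{j,k})_{1\le j\le n,\,1\le k\le r(j)}$, acting on $V$ by commuting elements of $\overline\cD$. Assume that $\Delta$ is not identically zero on $\fa$. Let $\fa_j$ be the span of the $N_{i,k}$ with $i\le j$. Let $d_j$ be the value taken by $d(N)$ on a dense open subset of $\fa_j$. Thus $d_n=\deg\Delta$. Put
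$$N(y)=\sum y_{j,k}N_{j,k},\qquad\ep_j=y_{j+1,1}/y_{j,1}\ \ (y_{n+1,1}=1),\qquad x_{j,k}=y_{j,k}/y_{j,1}\ \ (k\ge2),$$
$$\Delta^\sharp=\ep_1^{d_1}\cdots\ep_n^{d_n}\,\Delta(N(y)).$$
We write $\spl_W$, $\delta_W$, $\Lambda$ for their values at $N(y)$. By homogeneity, $\Delta^\sharp$, $\spl_W$, $y_{1,1}^{-1}\delta_W$ and $y_{n,1}\Lambda$ do not involve $\ep_n$. Condition (R) now means that for each $j$, the $N\in\fa_j$ for which $M(N,W)$ exists are Zariski dense in $\fa_j$.

Let $p$ be a point with $\ep_1=\dots=\ep_{n-1}=0$ and $x_{j,k}=c_{j,k}\in\C$.

The main example comes from a sharp finitely generated cone $\sigma$ with a base along faces (\cite{II} 2.8), with $\fa=\C\otimes\sigma_\R$. Then $\ep_1,\dots,\ep_{n-1}$ and the $x_{j,k}$ are coordinates on the ratio space $\sigma_{[:]}$ for its real analytic structure in the narrower sense (\cite{II} 2.10). Every point of $\sigma_{[:]}$ is a point $p$ as above, for a suitable base. A rational function is a convergent Taylor series at $p$ exactly when it is regular at $p$.
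\end{para}

\begin{thm}\label{poly}
In the situation of $\ref{set}$, $\Delta^\sharp$ is a polynomial in $\ep_1,\dots,\ep_{n-1}$ and $x$. Assume {\rm (R)}.

$(1)$ $S=\Delta^\sharp\spl_W$ and $D=\Delta^\sharp y_{1,1}^{-1}\delta_W$ are polynomials in $\ep_1,\dots,\ep_{n-1}$ and $x$.

$(2)$ Suppose that, for some $j$, a Zariski dense set of elements of $\fa_j$ have the same relative monodromy filtration $W^j$. Then the coefficient of $\ep_j^m$ in $S$ has values in $W^j_{\max(m-1,0)}$, and that in $D$ has values in $W^j_{m-2}$.
\end{thm}

\begin{thm}\label{crit}
Let the situation be as in $\ref{set}$.

$(1)$ If {\rm (R)} holds and $\Delta^\sharp(p)\ne0$, then $\spl_W$ and $y_{1,1}^{-1}\delta_W$ are regular at $p$. Under the hypothesis of Theorem $\ref{poly}$ $(2)$, their Taylor coefficients satisfy the bounds stated there.

$(2)$ If $\spl_W$ is regular at $p$, then {\rm (R)} holds.

$(3)$ $y_{n,1}\Lambda$ is regular at $p$ if and only if $\Delta^\sharp(p)\neq0$.
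\end{thm}

\begin{para}\label{pfpoly}
{\it Proof of Theorem $\ref{poly}$.} Assume (R). By \ref{G}, $\Delta$, $\Delta\spl_W$ and $\Delta\delta_W$ are polynomials on $\fa$. Let $f$ be one of them, and fix $j$. Write $f=\sum f_\nu$, where $f_\nu$ is homogeneous of degree $\nu$ in the $y_{i,k}$ with $i\le j$. Since $y_{i,1}=(\ep_i\cdots\ep_n)^{-1}$, the part $f_\nu$ consists of the terms in which $\ep_j$ has exponent $-\nu$.

Let $N_1\in\fa_j$, and let $N_2$ lie in the span of the remaining base vectors. Then $f(yN_1+N_2)=\sum y^\nu f_\nu(N_1+N_2)$. For a Zariski dense set of such pairs, Theorem \ref{one} applies with $d=d_j$. Hence $f_\nu=0$ for $\nu>d_j$ in the first two cases, and for $\nu>d_j+1$ in the third. As $y_{1,1}^{-1}=\ep_1\cdots\ep_n$, this proves (1).

In the same way, (2) follows from Theorem \ref{one} (2). Here we use that an adapted $s_0$ lies in $M_0\Hom(\gr^W,V)$, by Lemma \ref{adapt}.

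Finally, $\Delta^\sharp$ depends only on $\gr^W$, and (R) always holds for $\gr^W$. So $\Delta^\sharp$ is a polynomial in all cases. \qed
\end{para}

\begin{para}
{\it Proof of Theorem $\ref{crit}$.} Part (1) follows from Theorem \ref{poly}. The weight bounds increase with $m$, so they survive division by $\Delta^\sharp$.

For (2), note that $y_{1,1}^{-1}N(y)=\sum\ep_1\cdots\ep_{j-1}x_{j,k}N_{j,k}$, with $x_{j,1}=1$, is a polynomial. The equations saying that $\spl_W$ is adapted to this operator are identities between functions regular at $p$. So they hold near $p$ on the hyperplane $\ep_j=0$, for each $j<n$. The values of the operator there, together with their multiples, are Zariski dense in $\fa_j$. Now apply Lemma \ref{adapt}. For $j=n$, (R) holds because $\Delta\not\equiv0$.

For (3), replace $V$ by $\gr^W$ and put $y_{n,1}=1$. By Propositions \ref{denom} and \ref{formula}, $\Delta\Lambda$ is a polynomial on $\fa$. By Theorem \ref{one} (3) and the argument of \ref{pfpoly}, $\Delta^\sharp\Lambda$ is a polynomial in $\ep$ and $x$. This gives the ``if'' part.

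Conversely, let $\Lambda$ be regular at $p$. At the points near $p$ where no $\ep_j$ vanishes, $N(y)$ and $\Lambda$ belong to a triple with middle term $Y-w$ on $\gr^W_w$, so $\Delta^\sharp\ne0$ there. If $\Delta^\sharp(p)=0$, it follows that $\Delta^\sharp$ is divisible by some $\ep_j$ with $j<n$. Give the other coordinates general values near $p$. Then $N(y)=\ep_j^{-1}N_1+N_2$ with $d(N_1)=d_j$, the function $\Lambda$ is regular at $\ep_j=0$, and $\deg P<d_j$. This contradicts Theorem \ref{one} (3). \qed
\end{para}

\begin{prop}\label{adm}
In each of the following cases, {\rm (R)} holds, $\Delta^\sharp(p)\ne0$, and the hypothesis of Theorem $\ref{poly}$ $(2)$ holds for every $j$.

{\rm (i)} $r(j)=1$ for all $j$, and $(N_{1,1},\dots,N_{n,1},Y)$ is a Deligne system in the sense of {\rm \cite{I}} Section $2$.

{\rm (ii)} $\fa$ and $p$ come from a monodromy system $(V,W,\sigma,Y)$ and a point of $\sigma_{[:]}$.
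\end{prop}

\begin{proof}
(i) Write $N_j=N_{j,1}$. We use Deligne's theorem (\cite{Sc} Theorem 2; \cite{II} 1.10, 1.15). The filtrations $W^j$ of the system have commuting splittings $Y^j$, with $Y^n=Y$, such that each $(N_1,\dots,N_j,Y^j)$ is a Deligne system. The component $\hat N_j$ of $N_j$ of $Y^{j-1}$-weight $0$ belongs to a triple with middle term $Y^j-Y^{j-1}$. These triples commute with each other and with $Y^0$.

Put $y_{n,1}=1$ and $g=\prod_{1\le j<n}\ep_j^{Y^j/2}$. The operator $N_i$ has $Y^j$-weight $-2$ for $j\ge i$, and $Y^j$-weights $\le0$ for $j<i$. Hence, as in \cite{II} Theorem 4.2, $g^{-1}N(y)g$ tends to $N_1+\sum_{j\ge2}\hat N_j\in\cD$ as $\ep_1,\dots,\ep_{n-1}\to0$. In particular a general element of $\fa_n$ has relative monodromy filtration $W^n$. The same argument for $(N_1,\dots,N_j,Y^j)$ shows that a general element of $\fa_j$ has relative monodromy filtration $W^j$. Therefore
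$$2d_j=\tr\big((Y^j-Y^0)^2\big)=\tr\big((Y-Y^0)Y^j\big).$$
By (\ref{char}), $\Delta^\sharp=\Delta(g^{-1}N(y)g)$, and the limit of this is not zero.

(ii) Let $\sigma_j$ be the faces given by $p$. Every interior element of $\sigma_j$ has relative monodromy filtration $W(\sigma_j)$. Put $N_j=\sum_kc_{j,k}N_{j,k}$, with $c_{j,1}=1$. These form a Deligne system with $W^j=W(\sigma_j)$ (\cite{II} Proposition 1.9), so it has the same numbers $d_j$. Setting $x=c$ reduces us to (i).
\end{proof}

Thus the convergence, the rationality and the weight bounds in \cite{II} Theorems 6.2 and 7.2 are special cases of Theorems \ref{poly} and \ref{crit}. The expansions converge on every polydisc around $p$ in which the polynomial $\Delta^\sharp$ has no zero, and this polynomial depends only on $\gr^W$.

\section{SL(2)-orbit theorems in Hodge theory}\label{s:ho}

In this section $V$ has a real structure, and $W$ is defined over $\R$.

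\begin{para}\label{cks}
Let $(W,F)$ be a real mixed Hodge structure, and let $\gr^W=\bigoplus H^{a,b}$ be the Hodge decomposition. We recall the canonical splitting $s=\spl_W(F)$ from \cite{CKS} (6.60) and \cite{KNU08} Section 1. It is real. It comes with a real operator $\eta(F)=\sum_{a,b\ge1}\eta_{-a,-b}$ on $\gr^W$, with $\eta_{-a,-b}$ of Hodge type $(-a,-b)$, such that
$$F=s\big(g(1)F(\gr^W)\big),$$
where $g$ is the polynomial determined by
$$g(0)=1,\qquad g'(\xi)=-i\,g(\xi)\sum_{a,b\geq 1}\eta_{-a,-b}(1-\xi)^{a-1}(1+\xi)^{b-1}.$$
(In these references the equation is written as a recursion for the coefficients of $g$, and $g(1)$ is $e^{-\zeta}e^{i\delta}$. The components of $\eta$ are universal Lie polynomials in those of $\delta$; for example $\eta_{-1,-1}=-\delta_{-1,-1}$.) Complex conjugation gives $\overline F=s\big(g(-1)\overline F(\gr^W)\big)$. Both $s$ and $\eta$ are compatible with morphisms and with Tate twists.
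\end{para}

\begin{para}\label{setH}
Let $(W',F)$ be a real mixed Hodge structure on $V$, and let $W$ be a filtration by mixed Hodge substructures. Let the $N_{j,k}$ be commuting real morphisms of type $(-1,-1)$ which preserve $W$. Put $Y=\spl_{W'}(F)$. By functoriality, $Y$ is compatible with $W$ and $N_{j,k}\in\overline\cD$. Assume that $\Delta\not\equiv0$ on their span $\fa$, and use the notation of \ref{set}. No polarization is assumed.
\end{para}

\begin{thm}\label{hodge}
In the situation of $\ref{setH}$, assume {\rm (R)}. There is a polynomial $\Delta_F$ on $\fa$ with the following properties. Put $\Delta_F^\sharp=\ep_1^{d_1}\cdots\ep_n^{d_n}\Delta_F(N(y))$.

$(1)$ If $N\in\fa$ is real and $\Delta_F(N)\neq0$, then $(W,e^{iN}F)$ is a mixed Hodge structure.

$(2)$ The functions
$$\Delta_F^\sharp,\qquad\Delta_F^\sharp\,\spl_W(e^{iN(y)}F),\qquad-\Delta_F^\sharp\,y_{1,1}^{-1}\eta(e^{iN(y)}F)$$
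are polynomials in $\ep_1,\dots,\ep_n$ and $x$. The last two satisfy Theorem $\ref{poly}$ $(2)$ for $1\le j\le n$.

$(3)$ At $\ep_n=0$ these polynomials become $\Delta^\sharp$, $S$ and $D$.

In particular, if $\Delta^\sharp(p)\ne0$, then $\spl_W(e^{iN(y)}F)$ and $y_{1,1}^{-1}\eta(e^{iN(y)}F)$ are convergent Taylor series in $\ep_1,\dots,\ep_n$ and $x_{j,k}-c_{j,k}$.
\end{thm}

By Proposition \ref{adm}, the last assertion applies whenever the monodromy operators and $Y$ form a Deligne system. This is the situation of \cite{Ka}.

\begin{para}
Let $F$ be any finite decreasing filtration on $V$. By a {\it frame} of $(W,F)$ we mean a $W$-preserving $T\in\GL(V\otimes\C(t))$ with $T(0)=1$, such that $T^{\pm1}$ are regular outside $t=\pm i,\infty$, and such that $T(V\otimes\cO)$ equals
$$\sum_a(t+i)^{-a}F^a\otimes\cO,\qquad\sum_a(t-i)^{-a}\overline F{}^a\otimes\cO,\qquad\sum_wz^wW_w\otimes\cO$$
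at $t=-i$, $i$, $\infty$, respectively. Here $\cO$ is the local ring at the point. A frame is unique, because the quotient of two frames is regular on the projective line.
\end{para}

\begin{lem}\label{frame}
$(W,F)$ has a frame if and only if it is a mixed Hodge structure. In that case the frame is
$$T=s\,g(it)\,E(t)\,s^{-1},$$
where $E(t)$ acts on $H^{a,b}$ by $(1-it)^{-a}(1+it)^{-b}$. The matrix $C=T^{-1}z^{Y^0}\in\cG^+(\C)$ satisfies $s(C)=\spl_W(F)$ and $\delta(C)=-\eta(F)$. If $Y^0=\spl_W(F)$, then $C|_{z=0}$ acts on $s(H^{a,b})$ by $i^{b-a}$.
\end{lem}

\begin{proof}
Let $T$ be a frame. Choose a bigrading $\gr^W_w=\bigoplus U^{a,b}$ which splits both $F$ and $\overline F$, and define $E$ by means of it. Then $E^{-1}\gr^W_w(T)$ is invertible over $\C[t]$. At $\infty$ it is the product of the diagonal matrix $z^{w-a-b}$ and a matrix invertible over $\C[[z]]$. No row can vanish at $\infty$, so $a+b\ge w$ whenever $U^{a,b}\ne0$. The determinant is constant, so equality holds. Hence $(W,F)$ is a mixed Hodge structure.

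Conversely, let $(W,F)$ be a mixed Hodge structure. Identify $V$ with $\gr^W$ by $s$, and take $Y^0=\spl_W(F)$, as we may by \ref{rules} (d). Put $h(t)=g(it)$. Then
$$h(0)=1,\qquad h'=h\sum\eta_{-a,-b}(1-it)^{a-1}(1+it)^{b-1}.$$
Iterated integration from $-i$ shows that the component of type $(-a,-b)$ of $h(-i)^{-1}h(t)$ is divisible by $(1-it)^a$. Hence $hE$ and $h(-i)E$ define the same lattice at $-i$. This is the required lattice, since $h(-i)=g(1)$. The argument at $i$ is the same.

At $\infty$, write $C=(E^{-1}h^{-1}E)(E^{-1}z^{Y^0})$. The second factor acts on $H^{a,b}$ by $(z-i)^a(z+i)^b$. Conjugation by $E^{-1}$ divides a component of type $(-a,-b)$ by $(1-it)^a(1+it)^b$. Put $r=a+b$. By iterated integration, the component of this type of $h^{-1}-1$ is
$$-\eta_{-a,-b}\frac{(-i)^{a-1}i^{b-1}t^{r-1}}{r-1}+(\text{terms of degree}\le r-2).$$
Therefore $E^{-1}h^{-1}E=1-z\sum\eta_{-a,-b}/(a+b-1)+O(z^2)$. All the assertions follow.
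\end{proof}

\begin{para}
{\it Proof of Theorem $\ref{hodge}$.} Let $G$ be the frame of $(W',F)$. By the formula in Lemma \ref{frame} and functoriality, $G$ preserves $W$, and $GNG^{-1}=(t^2+1)N$ for $N\in\fa$. Moreover $G^{-1}=J(z)z^{-Y}$, where $J(z)\in\cG^+(\C)$ and $J(0)$ is semisimple and commutes with $Y$ and $\fa$. So we are in the setting of \ref{G}, with $c=1$. We put $\Delta_F=\tau_G$; the constant factor is fixed below.

Let $N$ be real with $\Delta_F(N)\ne0$, and let $C=C_G(N)$. Consider
$$T=e^{-tN}GC_-=z^{Y^0}C_+^{-1}.$$
We have $e^{-tN}=e^{iN}e^{-(t+i)N}$, and the second factor preserves the lattice of $F$ at $-i$, because $NF^a\subset F^{a-1}$. The same reasoning applies at $i$. So $T$ is a frame of $(W,e^{iN}F)$. By Lemma \ref{frame}, we obtain (1) and
$$s_G(N)=\spl_W(e^{iN}F),\qquad\delta_G(N)=-\eta(e^{iN}F).$$

Next choose $Y^0$ commuting with $Y$ and $J(0)$. Over the ring of polynomials in $\xi$ and $N\in\fa$, consider
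$$C_\xi(N)=J(\xi z)\,z^{-Y}e^{tN}z^{Y^0}.$$
For $\xi\ne0$ it is obtained from $C_G(N/\xi)$ by substituting $\xi z$ for $z$ and multiplying on the right by $\xi^{Y-Y^0}$. So its invariants $\tau$, $s$, $\delta$ are
$$\xi^a\Delta_F(N/\xi),\qquad s_G(N/\xi),\qquad\xi\,\delta_G(N/\xi)$$
for some integer $a$. At $\xi=0$ it equals $z^{-Y}e^{tN}z^{Y^0}J(0)$, whose invariants are $\Delta(N)$, $\spl_W(N)$, $\delta_W(N)$. Hence $\Delta_F\not\equiv0$ and $a=d_n$, and we can normalize $\Delta_F$ so that its homogeneous part of highest degree is $\Delta$.

Now (2) follows from Proposition \ref{oneG} by the argument of \ref{pfpoly}. The comparison just made, with $\xi=\ep_n$ and $N=\ep_nN(y)$, gives (3). \qed
\end{para}

\section{Examples}\label{s:ex}

\begin{eg}\label{ex1}
{\it A non-admissible cone satisfying the criterion at every point.} Let $V=\C f\oplus U^+\oplus U^-$ with $U^\pm=\C^3$. Let $W_{-2}=0$, $W_{-1}=U^+\oplus U^-$ and $W_0=V$. Give $f$ and $U^+$ the $Y$-weight $0$, and $U^-$ the $Y$-weight $-2$. Let $y\in\sigma=\R_{\ge0}^3$ send $f$ to $(0,y_3,0)\in U^-$, and map $U^+$ to $U^-$ by
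$$L(y)=\begin{pmatrix}y_3&y_1&y_2\\-y_1&y_3&0\\-y_2&0&y_3\end{pmatrix}.$$
All products of two such operators are zero. We have $\Delta=y_3q$ with $q=y_1^2+y_2^2+y_3^2$, and $d$ is the rank of $L$. On the face $y_3=0$ the system is split, so (R) holds.

Let $p\in\sigma_{[:]}$, and let $\sigma_j$ be the first of its faces which is not contained in $y_3=0$. Then $d_i=2$ for $i<j$ and $d_i=3$ for $i\ge j$. So $\Delta^\sharp=(y_3/y_{j,1})(q/y_{1,1}^2)$, which is positive at $p$. Thus Theorem \ref{crit} (1) applies on all of $\sigma_{[:]}$. Explicitly, $\spl_W$ lifts the class of $f$ to $f+q^{-1}(y_1y_3,\,-y_2^2-y_3^2,\,y_1y_2)$, the second term lying in $U^+$.

On the face $y_3=0$, however, $M_{-1}\cap U^+$ is the line $\C\cdot(0,y_2,-y_1)$, which varies with $y$. So the cone is not admissible.
\end{eg}

\begin{eg}\label{ex2}
{\it The orders of the poles in $(\ref{laur})$ are attained for every $\mu\ge1$.} Let $L$ be a nilpotent Jordan block on $U=\C^{\mu+1}$, and take $v\in U$ with $L^\mu v\ne0$. Let $U^+$, $U^-$ be copies of $U$, and write $x^\pm$ for the copies of $x\in U$. Let $V=\C f_2\oplus\C f_0\oplus U^+\oplus U^-$, with $Y$-weights $2,0,0,-2$. Let $W_{-2}=0$, $W_{-1}=W_0=U^+\oplus U^-$ and $W_1=V$. Define
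\begin{align*}
N_1&:\quad f_2\mapsto f_0+v^+,&f_0&\mapsto(Lv)^-,&x^+&\mapsto(Lx)^-,\\
N_2&:\quad f_2\mapsto0,&f_0&\mapsto-v^-,&x^+&\mapsto x^- .
\end{align*}
These operators commute, and the given splitting is adapted to both. We have $P(y)=y$ and $d(N_1)=\mu+1$, so the defect is $\mu$.

Put $b=(1+yL)^{-1}v$, a polynomial of degree $\mu$. The splitting $f_2\mapsto f_2$, $f_0\mapsto f_0+b^+$ commutes with $Y$ and is adapted to $yN_1+N_2$. It gives
$$\delta(f_2)=y(v-b)^+,\qquad\delta(f_0)=y(Lv)^- .$$
So $s$ has degree $\mu$ and $\delta$ has degree $\mu+1$. Here the interior of $\R_{\ge0}N_1+\R_{\ge0}N_2$ lies in $\cD$, and every element of this cone has a relative monodromy filtration. Thus these two properties do not suffice for Theorem \ref{old}.
\end{eg}

\begin{eg}
{\it The weight bound for $a_m$ in $(\ref{laur})$ is attained for $\mu=0$ and every $m\ge1$.} Let $W_{-1}$ be pure of weight $-1$, with base $v_{i,j}$ $(0\le i\le m,\ 0\le j\le m-1)$ of $Y$-weight $2(m-1-i-j)$. Put $N_1v_{i,j}=v_{i+1,j}$ and $N_2v_{i,j}=v_{i,j+1}$, where vectors out of range are zero. This is a representation of $\SL(2)^2$, so the defect is $0$. Adjoin a vector $f$ of weight $0$ for $W$ and $Y$, with $N_1f=0$ and $N_2f=v_{m,0}$. Then
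$$s(f)=f-\sum_{j=0}^{m-1}(-1)^jy^{-j-1}v_{m-1-j,\,j},$$
because this vector is killed by $yN_1+N_2$. The coefficient of $y^{-m}$ is $\pm v_{0,m-1}$, which does not lie in $M_{m-2}$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BP} P.~Brosnan and G.~Pearlstein, {\it On the algebraicity of the zero locus of an admissible normal function}, Compositio Math.\ 149 (2013), 1913--1962.

\bibitem{BP2} P.~Brosnan and G.~Pearlstein, {\it Jumps in the Archimedean height}, Duke Math.\ J.\ 168 (2019), 1737--1842.

\bibitem{BPR} P.~Brosnan, G.~Pearlstein and C.~Robles, {\it Nilpotent cones and their representation theory}, arXiv:1602.00249.

\bibitem{BHJ} J.~I.~Burgos Gil, D.~Holmes and R.~de Jong, {\it Singularities of the biextension metric for families of abelian varieties}, arXiv:1604.00686.

\bibitem{CKS} E.~Cattani, A.~Kaplan and W.~Schmid, {\it Degeneration of Hodge structures}, Ann.\ of Math.\ 123 (1986), 457--535.

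\bibitem{HS} C.~Hertling and C.~Sevenheck, {\it Nilpotent orbits of a generalization of Hodge structures}, J.\ Reine Angew.\ Math.\ 609 (2007), 23--80.

\bibitem{Kap} M.~Kapranov, {\it Real mixed Hodge structures}, arXiv:0802.0215.

\bibitem{Ka} K.~Kato, {\it On SL(2)-orbit theorems}, arXiv:1308.0715.

\bibitem{KNU08} K.~Kato, C.~Nakayama and S.~Usui, {\it SL(2)-orbit theorem for degeneration of mixed Hodge structure}, J.\ Algebraic Geom.\ 17 (2008), 401--479.

\bibitem{I} K.~Kato, C.~Nakayama and S.~Usui, {\it Logarithmic geometry and Frobenius}, arXiv:2404.19183.

\bibitem{II} K.~Kato, C.~Nakayama and S.~Usui, {\it Logarithmic geometry and Frobenius, II}, arXiv:2511.17019.

\bibitem{Pe} O.~Penacchio, {\it Structures de Hodge mixtes et fibr\'es sur le plan projectif complexe}, arXiv:math/0307156.

\bibitem{Sc} C.~Schwarz, {\it Relative monodromy weight filtrations}, Math.\ Z.\ 236 (2001), 11--21.

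\bibitem{SW} G.~Segal and G.~Wilson, {\it Loop groups and equations of KdV type}, Publ.\ Math.\ IH\'ES 61 (1985), 5--65.

\bibitem{Si} C.~Simpson, {\it Mixed twistor structures}, arXiv:alg-geom/9705006.

\end{thebibliography}

\end{document}
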